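\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\def\p{\partial}
\def\s{\sigma}
\def\f{\varphi}
\def\W{{\cal W}}
\def\re{{\rm Re\,}}
\def\im{{\rm Im\,}}
\def\bbR{\mathbb R}
\def\bbH{\mathbb H}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Five-brane webs, a Dirichlet principle and the five-dimensional $F$-theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The five-dimensional $F$-theorem is proved, at leading order in the large charge limit, for mass deformations and Higgs branch flows between the theories dual to type IIB $AdS_6$ solutions with five-branes and mutually local seven-branes. The free energy is identified with the maximum of a concave functional, and is bounded on both sides by explicit multiples of the square of the rank.
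\end{abstract}

\section{Introduction}

The free energy of a five-dimensional conformal field theory is $F=-\log Z_{S^5}$, where $Z_{S^5}$ is the renormalized partition function on the round sphere. The $F$-theorem conjectured in \cite{kps} states that
\begin{equation}\label{Fthm}
-F_{UV}>-F_{IR}
\end{equation}
whenever a renormalization group flow leads from one such theory to another. The three-dimensional analogue was derived from strong subadditivity of entropy in \cite{ch}. No proof is known in five dimensions, even with supersymmetry. The holographic $c$-theorem \cite{ms} applies to flows described by a truncated gravity theory, and these form a limited class.

A large family of five-dimensional superconformal theories comes from junctions of $(p,q)$ five-branes \cite{ahk}. The charges of the external branes are the edges of a convex polygon $\Delta$. A mass deformation subdivides $\Delta$, and a Higgs branch flow decomposes it into a Minkowski sum. In both cases the infrared theory is, in general, a product of several factors. Further theories and flows appear when five-branes end on seven-branes \cite{bbt}. For large charges the dual supergravity solutions were constructed by D'Hoker, Gutperle and Uhlemann, without seven-branes in \cite{dgu2} and with mutually local seven-branes in \cite{dgu3}.

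Fluder and Uhlemann \cite{fu} posed the problem of establishing (\ref{Fthm}) for the theories without seven-branes. They expressed $F$ through trilogarithms of the positions of certain poles, proved (\ref{Fthm}) for some simple families, and confirmed it numerically for about $10^5$ flows. The general case is difficult in this form because the poles depend on the charges through a system of transcendental equations. Flows that split a balanced linear quiver into balanced ones were treated in \cite{alnss}, in terms of an effective free energy introduced there. Checks at finite rank are given in \cite{cflw}.

Our aim is to prove (\ref{Fthm}) for both kinds of flows, for any number of five-brane stacks and of mutually local seven-branes. If the infrared factors have free energies $F_j$, then
\begin{align}
-F_{UV}&\geq \sum\nolimits_j(-F_j) &&\hbox{for a mass deformation,}\label{i1}\\
(-F_{UV})^{1/4}&\geq \sum\nolimits_j(-F_j)^{1/4} &&\hbox{for a Higgs branch flow.}\label{i2}
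\end{align}
In both cases the strict inequality (\ref{Fthm}) holds unless the flow leaves the theory unchanged (Theorems \ref{mass} and \ref{higgs}). Throughout, $F$ is the supergravity free energy, that is, the leading term at large charges. Physics enters only through the definitions of the solutions and of the flows. We make no claim at finite rank.

The proof does not require the positions of the poles. We show that one of the two abelian integrals defining a solution maps the half-plane onto a strip with slits. On that strip the regularity conditions become the optimality conditions of an obstacle problem whose coefficients are the brane charges (Theorem \ref{var}). Inequalities (\ref{i1}) and (\ref{i2}) then follow by building test functions for the ultraviolet problem out of the infrared solutions.

Several ingredients have predecessors. Electrostatics on a strip describes long quivers in \cite{u} and their duals in \cite{ln}. Lemma \ref{turn} is a form of the boundary rotation bound of Kim \cite{kim}. The count of zeros in Proposition \ref{slit} is of the kind used by Krichever for imaginary normalized differentials on $M$-curves \cite[Section 4]{kr}. Without seven-branes, our potential $W$ is essentially a partial Legendre transform of the generalized Ronkin function defined there. In that case the problem reduces to a Monge-Amp\`ere equation (Remark \ref{MA}), for which Brunn-Minkowski and isoperimetric inequalities were obtained in \cite{sal,har,bnt}. The use of Minkowski addition in Section 5 follows that tradition.

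\section{Supergravity solutions and strips with slits}

Let $\bbH$ be the upper half-plane with coordinate $z$. We regard $\p\bbH=\bbR\cup\infty$ as a positively oriented circle. Let $d\zeta_1$ and $\omega$ be rational differentials which are real on $\p\bbH$ and have only simple poles, all on $\p\bbH$. A point where at least one of them has a pole is called a {\it marked point}. Fix a finite, possibly empty, set of punctures $z_k\in\bbH$ with weights $n_k>0$, and put
\begin{equation}
d\zeta_2=\omega+\Big(\sum_k\frac{n_k}{2\pi i}\log\frac{z-z_k}{z-\bar z_k}\Big)d\zeta_1,
\qquad \tau=\frac{d\zeta_2}{d\zeta_1}.
\end{equation}
Write the integrals of these differentials as
$$\zeta_1=\s+iy,\qquad \zeta_2=\eta+ix .$$
A positive circuit around $z_k$ adds $n_k(\zeta_1-\zeta_1(z_k))$ to $\zeta_2$. Hence the closed form $\eta\,dy-\s\,dx$ is single-valued if $\s$ vanishes at the punctures.

\begin{dfn}\label{sol}
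The pair $(\zeta_1,\zeta_2)$ is a {\it regular solution} if: (i) $d\zeta_1$ has no zeros in $\bbH$, and $\im\tau>0$ in $\bbH\setminus\{z_k\}$; (ii) $\zeta_1(z_k)=ic_k$ with $c_k$ real; (iii) there is a function $G$ with
\begin{equation}\label{dG}
dG=\eta\,dy-\s\,dx
\end{equation}
which vanishes on $\p\bbH$ away from the marked points. Its free energy is
\begin{equation}\label{E}
F=-\frac{9\pi}{2}\,E,\qquad E=\int_{\bbH}G\;\im\tau\;d\s\wedge dy .
\end{equation}
\end{dfn}

These are the solutions of \cite{dgu2,dgu3}, in the duality frame where the seven-branes are D7-branes. In the notation of those papers,
$${\cal A}_\pm=\tfrac{\lambda}{2}(i\zeta_2\pm\zeta_1),\qquad \kappa^2=\lambda^2|\zeta_1'|^2\,\im\tau,\qquad {\cal G}=2\lambda^2G,\qquad \lambda=\tfrac32\pi\alpha' .$$
The puncture $z_k$ carries $n_k$ D7-branes. A marked point carries five-brane charge $(p,q)=\pi({\rm res}\,d\zeta_2,{\rm res}\,d\zeta_1)$. Formula (\ref{E}) is the holographic free energy $F=-\frac{64\pi}{9(2\pi\alpha')^4}\int\kappa^2{\cal G}\,d^2z$, see \cite{gmtu,gtu} and \cite[(12)]{fu}.

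\begin{lem}\label{pos}
Let $P$ be a marked point at which $d\zeta_1,d\zeta_2$ have residues $a,b$. Then $a\zeta_2-b\zeta_1$ is holomorphic at $P$, its real part vanishes at $P$, and $G=O(|z-P|\,|\log|z-P||)$. The function $G$ is positive in $\bbH$. On $\p\bbH$, away from the marked points,
\begin{equation}\label{hopf}
\eta\,\s'-\s\,\eta'>0,
\end{equation}
where the prime denotes the derivative along the boundary.
\end{lem}
\noindent{\it Proof.} The form (\ref{dG}) is invariant under the action of $SL_2(\bbR)$ on $(\zeta_1,\zeta_2)$. For the local statement we may therefore assume $b=0$. Then $dG-\eta(P)\,dy=O(|\log|z-P||)\,|dz|$, so that
$$G=\eta(P)\,y+{\rm const}+O(|z-P|\,|\log|z-P||).$$
The boundary value of $y$ jumps at $P$, while $G$ vanishes on both sides of $P$. Hence $\eta(P)$ and the constant are zero.

Thus $G$ is continuous on $\overline\bbH$, including the punctures, and zero on the boundary. Its Laplacian is $-2|\zeta_1'|^2\im\tau<0$, so $G>0$ in $\bbH$. By the Cauchy-Riemann equations the left side of (\ref{hopf}) is the inward normal derivative of $G$, which is positive by Hopf's lemma. \qed

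\medskip
Near a boundary point $\tau$ is meromorphic, real on the boundary, and has positive imaginary part inside. Hence it has nonzero derivative as a map to $\mathbb{RP}^1$ and moves in the positive direction. In particular, its poles are simple.

\begin{lem}\label{turn}
On a closed arc between consecutive marked points the map $\tau$ to $\mathbb{RP}^1$ is injective.
\end{lem}
\noindent{\it Proof.} By (\ref{hopf}) the plane curve $X=(\s,\eta)$ is regular on the open arc. Its tangent angle $\theta$ satisfies $\tan\theta=\tau$, so it can be used as a parameter, $\theta_0<\theta<\theta_1$. The function $q=\eta\cos\theta-\s\sin\theta$ is positive by (\ref{hopf}), and $q_{\theta\theta}+q=-|X_\theta|<0$. If $\theta_1-\theta_0\geq\pi$, then $q/\sin(\theta-\theta_0)$ is a positive, strictly concave function of the variable $\cot(\theta-\theta_0)$ on the whole real line. No such function exists. Hence $\theta_1-\theta_0<\pi$. \qed

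\begin{prop}\label{slit}
The function $\zeta_1$ maps $\bbH$ conformally onto a domain $\Omega$, which is a strip $S=\{y_-<y<y_+\}$ with finitely many closed horizontal rays removed. Each ray lies in $\s>0$ or in $\s<0$. On a ray in $\s>0$, every value of $\tau$ on the lower side exceeds every value on the upper side. On a ray in $\s<0$ the order is opposite. Marked points at which $d\zeta_1$ is regular are mapped to $iy_\pm$.
\end{prop}
\noindent{\it Proof.} Let $d\zeta_1$ have $m$ poles. They divide $\p\bbH$ into $m$ open arcs, on each of which $y$ is constant. By (i) and reflection, all $m-2$ zeros of $d\zeta_1$ lie on these arcs. Since the poles of $\tau$ are simple, no zero is a marked point. By (\ref{hopf}), $d\zeta_2\neq0$ at each zero. Therefore the zeros are poles of $\tau$ and are simple.

A marked point inside one of the arcs is also a pole of $\tau$. Lemma \ref{turn} now shows that an arc containing a marked point has no zeros, and that any other arc has at most one. It follows that exactly two arcs are free of zeros.

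These two arcs are mapped onto full horizontal lines. Each of the others is mapped onto a horizontal ray, traversed twice. So the two arcs separate the poles where $\s\to+\infty$ from those where $\s\to-\infty$. The function $y$ jumps up at poles of the first kind and down at poles of the second kind. The image of $\p\bbH$ thus consists, in this order, of a line $y=y_-$, rays going to the right at increasing heights, a line $y=y_+$, and rays going to the left at decreasing heights. By the argument principle, every point of $S$ off the rays has exactly one preimage, and points outside $\overline S$ have none. Points near a ray already have a preimage near $\p\bbH$. Since $\zeta_1$ is open, points of the rays have no preimage in $\bbH$.

A ray going to the right is traversed first along its lower side, where $\s'<0$ and $\tau$ increases to $+\infty$. Hence $\eta'<0$ and $\s'=0$ at its tip, and (\ref{hopf}) gives $\s>0$ there. On the upper side $\tau$ increases from $-\infty$. By Lemma \ref{turn} it stays below all its values on the lower side. Rays going to the left are treated in the same way. The last assertion is the case $a=0$ of Lemma \ref{pos}. \qed

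\section{The Dirichlet principle for the free energy}

We use the notation $\s_\pm=\max(\pm\s,0)$.

\begin{dfn}
A {\it web} $\W=(l,r,\f)$ is a triple of continuous piecewise linear functions on an interval $I=[y_-,y_+]$ such that $r$ is concave, $l$ and $\f\geq0$ are convex, and
$$N=r-l-\f\geq 0 .$$
Its polygon is $\Delta=\{l(y)\leq x\leq r(y)\}$ and its {\it rank} is $\rho=\int_I N\,dy$. The web is {\it degenerate} if $\rho=0$. Put $\mu_+=-r''$ and $\mu_-=l''$; these are nonnegative atomic measures in the interior of $I$. Two webs are {\it equivalent} if they have the same $I,N,\mu_+,\mu_-$ after a translation in $y$.
\end{dfn}

In the associated linear quiver, $y$ labels the nodes and $N(y)$ gives their ranks. The measure $\f''$ counts flavors, and $\frac12(\mu_+-\mu_-)$ gives the Chern-Simons levels up to sign. For any web we set
$$H=\s_+r(y)-\s_-l(y),\qquad d\mu=\s_+\,d\s\,d\mu_+(y)+\s_-\,d\s\,d\mu_-(y).$$

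We now read off the web of a regular solution, identifying $\bbH$ with $\Omega$. The domains $\Omega_\pm=\Omega\cap\{\pm\s>0\}$ are simply connected and contain no punctures. Choose branches of $\zeta_2$ in them which agree on the part of the line $\s=0$ below all punctures. The monodromy of $\zeta_2$ gives
\begin{equation}\label{phi}
x(+0,y)-x(-0,y)=\f(y):=\sum\nolimits_k n_k\,(y-c_k)_+ .
\end{equation}
Each end of $\Omega$ is a half-strip and corresponds to a pole $P$ of $d\zeta_1$. By Lemma \ref{pos}, in this end
\begin{equation}\label{ends}
\zeta_2=\tau(P)\,\zeta_1+i\beta_P+O(e^{-\varepsilon|\s|}),\qquad G=O(e^{-\varepsilon|\s|}),
\end{equation}
with $\beta_P$ real and $\varepsilon>0$. Hence $r(y)=x(+\infty,y)$ and $l(y)=x(-\infty,y)$ are piecewise linear, with slopes $\tau(P)$. They are continuous because $x$ is constant on each slit. By Proposition \ref{slit}, $r$ is concave and $l$ is convex. Since $\p_\s x=\im\tau>0$, we have $N>0$ inside $I$. Thus $(l,r,\f)$ is a nondegenerate web.

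The edges of $\Delta$ are, up to a common sign, the five-brane charges. The top edge also includes the $\f(y_+)$ D5-branes which are created when the D7-branes are pulled out of the junction. We call a web {\it holographic} if it is equivalent to the web of a regular solution.

Introduce the functions
\begin{equation}
W=G+\s x,\qquad u=W-H .
\end{equation}

\begin{lem}\label{pot}
The function $u$ has the following properties.

(a) It is continuous and nonnegative on $\overline S$, belongs to $H^1_0(S)$, and decays exponentially together with its gradient. It vanishes on the slits, and $u(0,y)>0$ inside $I$.

(b) The function $u+N\s_+$ is convex in $\s$. For $\s\neq0$ the function $u+H$ is concave and Lipschitz in $y$.

(c) There is a nonnegative measure $\nu$, supported on the slits, such that in $S$
\begin{equation}\label{pde}
-\nabla^2u=N(y)\,\delta(\s)-\mu+\nu .
\end{equation}
\end{lem}
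\noindent{\it Proof.} In $\Omega_\pm$ we have $dW=x\,d\s+\eta\,dy$. Hence $W_{\s\s}=-W_{yy}=\im\tau>0$. On each slit, and on each of the four half-lines of $\p S\setminus\{\s=0\}$, we have $G=0$ and $x$ is constant. So $u=0$ there. The decay follows from (\ref{ends}). The gradient of $u$ is bounded, apart from possible logarithmic singularities at $iy_\pm$. Therefore $u\in H^1_0(S)$. On each half-line $\pm\s>0$ the function $u(\cdot,y)$ is convex and tends to zero, so it is nonnegative. Finally, $u=G>0$ at $\s=0$.

By (\ref{phi}), $u_\s$ jumps by $-N$ across $\s=0$. This gives the first part of (b) and the first term of (\ref{pde}). The second term comes from $H_{yy}=-\mu$.

On a slit consider the difference $\eta_{\rm lower}-\eta_{\rm upper}$. It is zero at the tip, and its $\s$-derivative is $\tau_{\rm lower}-\tau_{\rm upper}$. By Proposition \ref{slit} it is nonnegative. This difference is the density of $\nu$, and its sign shows that $W$ is concave in $y$ across the slit. There are no point masses at the tips or at the punctures, since $\nabla u$ is bounded near them. \qed

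\medskip
The slits stay away from $\s=0$. So (\ref{pde}) shows that {\it the function $u$ determines the web up to equivalence}.

For a nonnegative $v\in H^1_0(S)$ put
\begin{equation}\label{AB}
A(v)=\int_I N(y)\,v(0,y)\,dy-\frac12\int_S v_\s^2,\qquad
B(v)=\frac12\int_S v_y^2+\int_S v\,d\mu .
\end{equation}
These functionals depend only on the equivalence class of the web. For $v^t(\s,y)=t\,v(\s/t,y)$, $t>0$, they satisfy
\begin{equation}\label{scale}
A(v^t)=t\,A(v),\qquad B(v^t)=t^3B(v).
\end{equation}

\begin{theo}\label{var}
For a regular solution, $A(u)=3B(u)=E$. For every nonnegative $v\in H^1_0(S)$,
\begin{equation}\label{main}
A(v)-B(v)\leq\frac23\,E-\frac12\int_S|\nabla(v-u)|^2 .
\end{equation}
In particular $-F=\frac{27\pi}{4}\max(A-B)$, and $u$ is the only maximizer.
\end{theo}
\noindent{\it Proof.} We may assume $B(v)<\infty$. The measure $\mu-\nu$ is carried by finitely many horizontal lines. Its density is the jump of $u_y$, which is bounded and decays exponentially. So (\ref{pde}) can be tested against $v-u\in H_0^1(S)$. Since $u=0$ on the support of $\nu$, this gives
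$$(A-B)(v)-(A-B)(u)=-\frac12\int_S|\nabla(v-u)|^2-\int v\,d\nu .$$
Thus $u$ is a maximizer. Differentiating $(A-B)(u^t)$ at $t=1$ we get $A(u)=3B(u)$.

It remains to compute $E$. For $\s\neq0$ we have $G=u-\s u_\s$ and $\im\tau=u_{\s\s}$. Integration by parts on both half-lines gives
$$\int_{\s\neq0}(u-\s u_\s)\,u_{\s\s}\,d\s=N(y)\,u(0,y)-\frac12\int u_\s^2\,d\s .$$
Integrating over $y$ we obtain $E=A(u)$. \qed

\medskip
Both functionals can be expressed through Legendre transforms.

\begin{lem}\label{leg}
Let $v\geq0$ be continuous on $\overline S$, zero on $\p S$, and exponentially decaying.

(a) Suppose that $U=v+N\s_+$ is convex in $\s$, and put $g(x,y)=\inf_\s(U-\s x)$. Then $g(\cdot,y)$ is finite exactly on $[0,N(y)]$. On this interval it is continuous and concave, vanishes at the endpoints, and has maximum $v(0,y)$. Moreover,
\begin{equation}\label{Aleg}
A(v)=\int_I\int_0^{N(y)}g(x,y)\,dx\,dy .
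\end{equation}

(b) Suppose that $v+H$ is concave and Lipschitz in $y$ for $\s\neq0$. With the notation $f^*(p)=\max_{y\in I}(f(y)+py)$,
\begin{equation}\label{Bleg}
B(v)=\int_{\bbR^2}\big((v+H)^*-H^*\big)\,dp\,d\s .
\end{equation}
\end{lem}
\noindent{\it Proof.} (a) The derivative $U_\s$ increases from $0$ to $N$, and the asymptotes of $U$ are $0$ and $N\s$. This gives the stated properties of $g$, and the formula
$$g(x,y)=v(0,y)-\int_0^\infty(x-U_\s)_+\,d\s-\int_{-\infty}^0(U_\s-x)_+\,d\s .$$
Its integral over $x\in[0,N]$ is $Nv(0,y)-\frac12\int v_\s^2\,d\s$.

(b) Fix $\s\neq0$ and let $f=v+H$. By concavity, $f^*(p)=f(y_-)+py_-+\int_I(f_y+p)_+\,dy$, and the same holds for $H$. The functions $f$ and $H$ agree at $y_\pm$, so $f^*=H^*$ for large $|p|$. Integration over a large interval in $p$ gives
$$\int(f^*-H^*)\,dp=\frac12\int_I(f_y^2-H_y^2)\,dy=\frac12\int_I v_y^2\,dy-\int_I v\,H_{yy}.$$
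Now integrate over $\s$. \qed

\medskip
All test functions used below satisfy the hypotheses of part (a), are Lipschitz in $y$ for $\s\ne0$, and have $B(v)<\infty$. Since $g\geq0$, formula (\ref{Aleg}) shows that $v_\s\in L^2$. Hence these functions belong to $H^1_0(S)$.

\section{Mass deformations}

A mass deformation resolves a junction, within its plane, into junctions joined by five-branes of finite length. Their polygons $\Delta_j$ are non-overlapping cells of $\Delta$ \cite{ahk,bbt}. The slice of $\Delta$ at height $y$ represents $r-l$ parallel D5-branes, ordered by their transverse position. By the $s$-rule, $n_k(y-c_k)_+$ of them are tied to the $k$-th stack of D7-branes, and the remaining $N(y)$ are free. Each D7-brane is either aligned with the $j$-th junction or displaced to one side of it. This splits $\f$ into three parts. In the following definition $a_j$ and $b_j$ count the free D5-branes on the two sides of the $j$-th junction.

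\begin{dfn}\label{massdef}
Webs $\W_j=(l_j,r_j,\f_j)$ on intervals $I_j\subset I$, $j=1,\ldots,s$, arise from $\W$ by a {\it mass deformation} if there are decompositions $\f=\f_j^-+\f_j+\f_j^+$ on $I_j$, with $\f_j^\pm$ convex and piecewise linear, such that: (i) the functions
$$a_j=r-r_j-\f_j^+,\qquad b_j=l_j-l-\f_j^-$$
are nonnegative; (ii) for each $y$, the intervals $J_j(y)=(b_j,\,b_j+N_j)$ with $y$ inside $I_j$ are pairwise disjoint.
\end{dfn}

Note that $a_j+b_j+N_j=N$, so $J_j\subset(0,N)$. Without seven-branes the definition covers every collection of non-overlapping convex polygons in $\Delta$. The deformations of \cite[Section II B]{fu} cut a triangle off a corner. Giving masses to flavors, with $N$ unchanged, is the case $s=1$, $a_1=b_1=0$.

\begin{theo}\label{mass}
Let holographic webs $\W_1,\ldots,\W_s$ arise from a holographic web $\W$ by a mass deformation. Then
$$E(\W)\geq E(\W_1)+\cdots+E(\W_s).$$
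Equality holds only if $s=1$ and $\W_1$ is equivalent to $\W$.
\end{theo}
\noindent{\it Proof.} We attach the index $j$ to all objects associated with $\W_j$. Define
$$v_j=(u_j-\s_+a_j-\s_-b_j)_+\ \ \hbox{on }S_j,\qquad v_j=0\ \ \hbox{elsewhere},\qquad v=\max_jv_j .$$
Since $0\leq v_j\leq u_j$, these functions are continuous and decay exponentially.

First we estimate $B$. Fix $\s>0$. Inside $I_j$ we have
$$\mu_+=\mu_{+,j}-(\f_j^+)''-a_j''\leq\mu_{+,j}-a_j'' .$$
The function $v_j(\s,\cdot)$ vanishes at the ends of $I_j$. Integration by parts gives
$$\int\frac12(\p_yv_j)^2dy+\s\!\int v_j\,d\mu_+\leq\int\Big(\frac12(\p_yv_j)^2+\s a_j'\,\p_yv_j\Big)dy+\s\!\int u_j\,d\mu_{+,j}.$$
Where $v_j>0$, the first integrand on the right equals $\frac12(\p_yu_j)^2-\frac12(\s a_j')^2$. Elsewhere it vanishes almost everywhere. In both cases it is at most $\frac12(\p_yu_j)^2$. For $\s<0$ the same argument applies, with $\mu_-\leq\mu_{-,j}-b_j''$. Hence
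\begin{equation}\label{Bmass}
B(v)\leq\sum\nolimits_jB(v_j)\leq\sum\nolimits_jB_j(u_j)=\frac13\sum\nolimits_jE_j .
\end{equation}

Next we estimate $A$. Put $U_j=u_j+N_j\s_+$. From $a_j+b_j+N_j=N$ we get
$$v+N\s_+=\max\Big(N\s_+,\ \max_{j:\,y\in I_j}(U_j+\s b_j)\Big).$$
This function is convex in $\s$ by Lemma \ref{pot}(b). Its transform from Lemma \ref{leg} satisfies $g\geq0$ on $[0,N]$, and $g(x,y)\geq g_j(x-b_j,y)$ on $J_j(y)$. These intervals are disjoint, so (\ref{Aleg}) gives
\begin{equation}\label{Amass}
A(v)\geq\sum\nolimits_jA_j(u_j)=\sum\nolimits_jE_j .
\end{equation}
Substituting (\ref{Bmass}) and (\ref{Amass}) into (\ref{main}) proves the inequality.

Suppose that equality holds. Then $v=u$ by (\ref{main}), and (\ref{Amass}) is an equality. So for almost every $y$ we have $g=g_j(\cdot-b_j,y)$ on $J_j(y)$, and $g$ vanishes at the endpoints of $J_j(y)$. But $g>0$ on $(0,N)$, because $u(0,y)>0$. Hence $J_j=(0,N)$. Thus $a_j=b_j=0$, and the intervals $I_j$ do not overlap. It follows that $v(0,y)=0$ at the ends of each $I_j$, so none of these ends is inside $I$. Therefore $s=1$, $I_1=I$ and $u_1=u$, and the two webs are equivalent. \qed

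\section{Higgs branch flows}

On the Higgs branch a junction separates, transversally to its plane, into sub-junctions. They share its external five-branes, so $\Delta$ is the Minkowski sum of their polygons. Some of them may be straight five-branes, which are degenerate webs.

The D5-branes ending on a given D7-brane are also shared. This means that $c_k=\sum_jc_{k,j}$, and hence $(\sum_jy_j-c_k)_+\leq\sum_j(y_j-c_{k,j})_+$. In addition, D5-branes suspended between two D7-branes can be removed. This raises the partition of the D5-branes among the D7-branes in the dominance order, that is, it increases $\f$ \cite{bbt,vb}. The following definition includes both operations and their combinations.

\begin{dfn}
Webs $\W_1,\ldots,\W_s$ arise from $\W$ by a {\it Higgs branch flow} if
$$\Delta=\Delta_1+\cdots+\Delta_s,\qquad \f(y_1+\cdots+y_s)\leq\f_1(y_1)+\cdots+\f_s(y_s)\ \ \hbox{for all }y_j\in I_j .$$
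\end{dfn}
For a degenerate web we put $u=0$ and $E=0$.

\begin{theo}\label{higgs}
Let webs $\W_1,\ldots,\W_s$, each holographic or degenerate, arise from a holographic web $\W$ by a Higgs branch flow. Then
\begin{equation}\label{BM}
E(\W)^{1/4}\geq E(\W_1)^{1/4}+\cdots+E(\W_s)^{1/4}.
\end{equation}
Moreover, $E(\W)>\sum_jE(\W_j)$, unless one of the $\W_j$ is equivalent to $\W$ and the others are degenerate.
\end{theo}
\noindent{\it Proof.} Put $e_j=E_j^{1/4}$ and $e=\sum e_j$. Since $E>0$, we may assume $e>0$. Let $v_j$ be the rescaling $u_j^{\,t}$ with $t=1/e_j$, and let $v_j=0$ if $e_j=0$. By (\ref{scale}) and Theorem \ref{var},
$$A_j(v_j)=e_j^3,\qquad B_j(v_j)=e_j/3 .$$
Define $v$ by the sup-convolution
\begin{equation}\label{sup}
(v+H)(\s,y)=\max_{y_1+\cdots+y_s=y}\ \sum\nolimits_j(v_j+H_j)(\s,y_j).
\end{equation}
Since $\Delta=\sum\Delta_j$, the function $H$ is the sup-convolution of the $H_j$. Hence $0\leq v\leq\sum_j\max_yv_j(\s,y)$. The function $v$ is continuous and vanishes on $\p S$. Sup-convolution preserves concavity and the Lipschitz property in $y$, and it adds the transforms $f^*$. So (\ref{Bleg}) gives
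\begin{equation}\label{Bh}
B(v)=\sum\nolimits_jB_j(v_j)=e/3 .
\end{equation}

Put $U=v+N\s_+=(v+H)-\s l-\s_+\f$, and define $U_j=v_j+N_j\s_+$ in the same way. By (\ref{sup}), $U(\s,y)$ is the maximum, over the decompositions $y=\sum y_j$, of
$$\sum\nolimits_jU_j(\s,y_j)+\s\beta+\s_+\Big(\sum\nolimits_j\f_j(y_j)-\f(y)\Big),\qquad \beta=\sum\nolimits_jl_j(y_j)-l(y).$$
The coefficient of $\s_+$ is nonnegative. Therefore $U$ is convex in $\s$, and the transforms of $U$ and $U_j$ from Lemma \ref{leg}(a) satisfy
\begin{equation}\label{gsum}
g\Big(\beta+\sum\nolimits_jx_j,\ \sum\nolimits_jy_j\Big)\geq\sum\nolimits_jg_j(x_j,y_j),\qquad 0\leq x_j\leq N_j(y_j).
\end{equation}

For $0\leq h\leq v(0,y)$ let $\ell(y,h)$ be the length of the nonempty interval $\{x:\ g(x,y)\geq h\}$. Consider the set
$$K=\{(x,y,h):\ y\in I,\ \ 0\leq h\leq v(0,y),\ \ 0\leq x\leq\ell(y,h)\}\subset\bbR^3 .$$
It is compact because $g$ is upper semicontinuous, and its volume is $A(v)$ by (\ref{Aleg}). Define $K_j$ from $v_j$ in the same way. The shift $\beta$ in (\ref{gsum}) does not depend on the $x_j$. Hence $\ell(\sum y_j,\sum h_j)\geq\sum\ell_j(y_j,h_j)$, and so $K\supset K_1+\cdots+K_s$. The Brunn-Minkowski inequality states that ${\rm vol}^{1/3}$ is superadditive on nonempty compact sets in $\bbR^3$. It gives
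\begin{equation}\label{Ah}
A(v)\geq e^3 .
\end{equation}
Apply (\ref{main}) to $v^t$ with $t=e$. By (\ref{Bh}) and (\ref{Ah}) we get $\frac23E\geq e^4-\frac13e^4$, which is (\ref{BM}).

Suppose that $E=\sum E_j$. By (\ref{BM}) only one $E_j$, say $E_1$, is nonzero. Then $v^e=u$ and ${\rm vol}\,K={\rm vol}\,K_1$. The union of two distinct translates of $K_1$ has larger volume than $K_1$. So for $j>1$ the set $K_j$, and hence $I_j$, is a point. Formula (\ref{sup}) now shows that $v^e$ is a translate of $u_1$ in $y$. Hence $\W_1$ is equivalent to $\W$. \qed

\begin{rem}
The exponent in (\ref{BM}) is optimal. Multiplying $\zeta_1,\zeta_2$ by $t$ dilates the web by $t$ and multiplies $E$ by $t^4$. So (\ref{BM}) is an equality when all the $\W_j$ are dilates of $\W$.
\end{rem}

\section{Concluding remarks: free energy versus rank.}

The Dirichlet principle also shows that the rank determines the free energy to within a factor of two.

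\begin{theo}\label{rank}
For every holographic web of rank $\rho$,
$$\frac98\,\rho^2\ \leq\ -F\ \leq\ \frac{837\,\zeta(5)}{4\pi^4}\,\rho^2\approx2.23\,\rho^2 .$$
\end{theo}
\noindent{\it Proof.} The polygon $D=\{l+\f\leq x\leq r\}$ is convex and has area $\rho$. By the Blaschke-Santal\'o inequality \cite{sch}, the origin can be chosen inside $D$ so that the polar polygon has area $|D^\circ|\leq\pi^2/\rho$. Let $\|\cdot\|$ be the gauge of $D$ and $h_D$ its support function. Put $H_D=\s_+r-\s_-(l+\f)$ and
$$v(\s,y)=\max_{x:\,(x,y)\in D}\Big(\frac{1-\|(x,y)\|^2}{2}+\s x\Big)-H_D .$$
This function is nonnegative and Lipschitz, has bounded support, and vanishes on $\p S$. By (\ref{Aleg}), $A(v)=\frac12\int_D(1-\|\cdot\|^2)=\rho/4$. Replacing $\W$ by the web $(l+\f,r,0)$ can only increase $B$. So (\ref{Bleg}) gives
$$B(v)\leq\frac12\int_{\bbR^2}(1-h_D)_+^2=\frac{|D^\circ|}{12}\leq\frac{\pi^2}{12\rho}.$$
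Inequality (\ref{main}) for $v^t$ with $t=\rho/\pi$ yields $E\geq\rho^2/(4\pi)$. This is the lower bound.

For the upper bound take $I=[0,L]$ and expand $N=\sum R_k\sin(\pi ky/L)$. Dropping the term $\int v\,d\mu$ from $B$, we get
$$\frac23E\leq Q(N):=\max_{v\in H^1_0(S)}\Big(\int_INv(0,y)\,dy-\frac12\int_S|\nabla v|^2\Big)=\frac{L^2}{8\pi}\sum_{k\geq1}\frac{R_k^2}{k}.$$
For $c\in I$ let $T_c$ be the function whose subgraph is the triangle of area $\rho$ with base $I$ and apex over $c$. The concave function $N$ is a convex combination of the $T_c$, and $Q$ is convex. Hence $Q(N)\leq\max_cQ(T_c)$.

Symmetric decreasing rearrangement in $y$ turns $T_c$ into $T_{L/2}$. It does not increase the Dirichlet integral of $v\geq0$, and it does not decrease $\int T_c\,v(0,y)\,dy$. So $Q(T_c)\leq Q(T_{L/2})$. For $T_{L/2}$ we have $|R_k|=16\rho/(\pi^2k^2L)$ for odd $k$, and $R_k=0$ for even $k$. Thus $Q(T_{L/2})=31\zeta(5)\rho^2/\pi^5$, which gives the upper bound. \qed

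\medskip
The upper bound is attained when $\mu_\pm=0$ and all D7-branes sit at the midpoint of $I$. This is a solution with two marked points, of the type constructed in \cite{cu}.

\begin{rem}\label{MA}
Without seven-branes $(x,y)$ maps $\bbH$ onto the interior of $\Delta$, and $G=\inf_\s(W-\s x)$. The equation $W_{\s\s}+W_{yy}=0$ then becomes $\det{\rm Hess}\,G=1$, and $E=\int_\Delta G\,dx\,dy$, where $G$ is concave and vanishes on $\p\Delta$. The constant $9/8$ is the value which this problem gives for an ellipse. For comparison, a triangle gives the known value $-F/\rho^2=27\zeta(3)/(2\pi^2)\approx1.64$ of the $T_N$ theory.
\end{rem}

\begin{rem}
Mutual locality of the seven-branes was used to obtain the single-valued function $\zeta_1$. Our argument does not cover mutually non-local seven-branes or orientifold planes. It also does not address corrections to the large charge limit.
\end{rem}

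\end{document}
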